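# Saturating dyes and the resolving power of fluorescence diffuse optical imaging of cell membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well cell membranes can be imaged by diffuse fluorescence under applied electric currents. If the response of the dye to the membrane potential is a polynomial, in particular if it is linear, stability is at best logarithmic. For every other response of polynomial growth, a direct algorithm reconstructs any finite family of $C^m$ membranes in $\mathbb R^d$ with error $O(\varepsilon^{m/(m+d-1)}+A^{-m})$. Here $\varepsilon$ is the noise level and $A$ the current amplitude. The conductivity, the membrane resistance, the dye density and the response itself may all be unknown. The exponent is optimal for bounded responses. For the Boltzmann response we find the resolving power, up to constants, for all $\varepsilon$ and $A$.

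*Mathematics Subject Classification:* 35R30, 35B30, 92C55.

**Contents.** 1. Introduction. 2. Governing model. 3. Forward problem. 4. Inverse problem. 5. Conclusion. A. Explicit calculation for the Boltzmann response.

## 1. Introduction

Near infrared light crosses centimeters of tissue, but it does so by diffusion, and fine detail is lost on the way. Hybrid methods restore this detail by coupling the light to a second field, usually one that can be focused, such as ultrasound [5].

Ammari, Garnier and Giovangigli [3] proposed a coupling to a static electric field. A voltage-sensitive dye is attached to the cell membranes, currents are applied at the boundary, and the emitted light is recorded there. Their goal was to image membranes with the resolution of a microscope. For a dye with linear response, they computed the resolving power of the problem linearized about a disk. They also proposed a scheme for other planar shapes, and left cluttered cells open.

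The obstacle is that neither field can be focused, since both solve elliptic equations. Uniqueness in elliptic inverse problems is now known in great generality [21]. Stability for a smooth interface, however, is logarithmic [2], and it cannot be better [7, 14, 19]. Hölder estimates are available for unknowns with finitely many parameters [6]. Nonlinear terms have mostly been exploited by linearization at small amplitude [16, 22].

Saturation is known to sharpen images in microscopy [11, 12] and in magnetic particle imaging [9]. The analyses in [8, 13, 18, 20] concern linear inverse problems in which the modulating field is known, exactly or approximately. Here the modulating field is the membrane potential. It depends on the unknown cells and on the unknown conductivity.

This paper has three aims. The first is to reconstruct cluttered cells of arbitrary shape with Hölder stability, without linearization or an initial guess. The second is to decide for which dyes this is possible. The third is to compute the exact resolving power for a standard saturating dye.

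Let $\Sigma$ be the union of the membranes and $F$ the response of the dye, as in (2.4). Let $\mathcal R(\varepsilon,A)$ be the largest Hausdorff distance between two such unions whose data agree within $\varepsilon$ for currents of amplitude at most $A$. Proposition 3.4 shows that finitely many currents distinguish all points of all membranes in our class. Theorem 4.4, the main result, gives a direct algorithm and the estimate
$$\mathcal R(\varepsilon,A)\le C\big(\varepsilon^{\frac m{m+d-1}}+A^{-m}\big)$$
for every non-polynomial $F$ of polynomial growth. This covers every bounded non-constant response. One light source and $d+1$ detector profiles, on any patch of the boundary, suffice. The exponent is the one that interpolation would give if the cells were observed directly, up to a set of volume $\varepsilon$.

Theorem 4.6 shows that this exponent is optimal for bounded $F$. It also shows that polynomial responses, including that of [3], give at best logarithmic stability. For $F=1+\tanh$, Theorem 4.8 gives the complete law
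$$\mathcal R(\varepsilon,A)\asymp\varepsilon^{\frac m{m+d-1}}+\Big(A\log\Big(2+\frac1{\varepsilon A^{m+d-1}}\Big)\Big)^{-m}.$$
Corollary 4.9 treats finitely many measurements with Gaussian noise.

The physical mechanism is that of [9, 12]. Strong currents whose membrane potentials vanish at one point saturate the dye elsewhere, so that a weak current modulates only that point. The light then tells where the point is. We do not know which currents select which point, but scanning through them visits every point.

Several tools are borrowed. The role of non-polynomiality is familiar from approximation by ridge functions [17, 23]. Embedding by Runge approximation goes back to [10], and local polynomial kernels are standard in statistics [24]. The lower bounds use the change of variables in [15], and the appendix uses the idea of Post–Widder inversion [25].

## 2. Governing model

### 2.1. Coupled diffusion equations

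Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded smooth domain with connected boundary. Let $\Gamma\subset\partial\Omega$ be open and nonempty. We use the optical model of [3]. A source $f\in L^2(\partial\Omega)$ produces the excitation fluence $\Phi^f$, which solves
$$-\Delta\Phi^f+k^2\Phi^f=0\ \text{ in }\Omega,\qquad \ell\,\partial_\nu\Phi^f+\Phi^f=f\ \text{ on }\partial\Omega. \tag{2.1}$$
Here $k^2=(\mu+i\omega/c_{\rm l})/D$. The absorption $\mu$, the diffusion coefficient $D$, the extrapolation length $\ell$ and the speed of light $c_{\rm l}$ are known positive constants, and $\omega\ge0$ is the modulation frequency.

The emitted fluence $\Phi^f_{\rm emt}$ solves the same equation with zero Robin data and with the source $\tilde\gamma D^{-1}c_{\rm flr}\Phi^f$ carried by $\Sigma$. Here $c_{\rm flr}$ is the concentration of active dye and $\tilde\gamma\ne0$ is known. One records $I^f=-D\partial_\nu\Phi^f_{\rm emt}$. Green's formula gives [3, Proposition 4.1]
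$$\tilde\gamma^{-1}\int_{\partial\Omega}f'I^f\,ds=\int_\Sigma c_{\rm flr}\,\Phi^f\Phi^{f'}\,ds. \tag{2.2}$$

### 2.2. Electrical model of the cells

We write $\Sigma=\{\varphi=0\}$ and $\Omega_\pm=\{\pm\varphi>0\}$. The conductivity $\sigma$ equals a real symmetric matrix $\sigma_\pm(x)$ in $\Omega_\pm$, and the membrane resistance is $\beta(x)$. The flux is continuous across $\Sigma$, and the jump $[u]=u_+-u_-$ equals $\beta$ times the flux.

Thus a real current $g\in L^2(\partial\Omega)$ of mean zero produces the potential $u_g\in H^1(\Omega\setminus\Sigma)$ defined, up to a constant, by
$$\mathcal B(u_g,w):=\int_{\Omega\setminus\Sigma}\sigma\nabla u_g\cdot\nabla w\,dx+\int_\Sigma\frac{[u_g][w]}\beta\,ds=\int_{\partial\Omega}gw\,ds \tag{2.3}$$
for all $w\in H^1(\Omega\setminus\Sigma)$. The membrane potential is $V_g=[u_g]$, and we assume that
$$c_{\rm flr}=\rho\,F(V_g), \tag{2.4}$$
where $\rho$ is the density of the dye and $F$ its response. By (2.2), the measured quantities are
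$$\mathcal M(g,f,f')=\int_\Sigma\rho F(V_g)\,\Phi^f\Phi^{f'}\,ds. \tag{2.5}$$

The model of [3] has $\sigma=I$, constant $\beta$ and $\rho$, and linear $F$. Since a concentration is nonnegative and bounded, the linear law is a small-signal approximation. A dye with two states has, in suitable units, the Boltzmann response $F=1+\tanh$.

### 2.3. Model assumptions

Fix a nonempty open set $\Omega_0\Subset\Omega$, a non-integer $m>2$ and a large number $L$. A *configuration* is a tuple $(\varphi,\sigma_\pm,\beta,\rho)$ of functions on $\overline\Omega$ such that $\Sigma\neq\emptyset$ and:

- $\|\varphi\|_{C^m}\le L$, $\ |\varphi|+|\nabla\varphi|\ge1/L$, and $\varphi\ge1/L$ outside $\Omega_0$;
- $\|\sigma_\pm\|_{C^{m-1}}\le L$, $\ \|\beta\|_{C^{m-1}}\le L$, $\ \sigma_\pm\ge I/L$ and $\beta\ge1/L$;
- $\rho$ is Borel and $1/L\le\rho\le L$.

Every finite family of disjoint closed $C^m$ hypersurfaces in $\Omega_0$ is allowed when $L$ is large enough. Their number and topology are unknown, and they may be nested.

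A set $\mathcal F$ of real Borel functions is *admissible* if both of the following hold:

- $|F(t)|\le L'(1+|t|)^p$ on $\mathcal F$, for some $L'$ and some integer $p\ge0$;
- the closure of $\mathcal F$ in the sense of distributions contains no polynomial.

A single function of polynomial growth is admissible unless it equals a polynomial almost everywhere. The set of all nondecreasing $F$ with $0\le F\le2$ and $F(1)-F(-1)\ge1/L$ is also admissible. The response is only known to belong to $\mathcal F$.

Constants $c,C>0$ depend only on $\Omega,\Gamma,\Omega_0,m,L,\mathcal F$ and the optical parameters. Those of Section 3 do not depend on $\mathcal F$.

## 3. Forward problem

### 3.1. The excitation fluence

**Lemma 3.1.** *There are $f_0,\dots,f_d\in C_c^\infty(\Gamma)$, of $L^2$ norm at most one, such that $\Psi_j=\Phi^{f_0}\Phi^{f_j}$ and $X=(\Psi_j/\Psi_0)_{j=1}^d$ satisfy*
$$|\Psi_0(x)|\ge c,\qquad|X(x)-X(x')|\ge c|x-x'|\qquad(x,x'\in\overline\Omega_0).$$

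*Proof.* Choose $\Omega_0\Subset\Omega_1\Subset\Omega$ such that $\Omega\setminus\overline\Omega_1$ is a connected collar. Suppose that $\psi\in L^2(\Omega_1)$ annihilates all $\Phi^f$ with $f\in C_c^\infty(\Gamma)$. Solve $(-\Delta+k^2)w=\psi$ with zero Robin data. Then $\int\psi\Phi^f=\ell^{-1}\int_{\partial\Omega}fw$. Hence $w$ has zero Cauchy data on $\Gamma$ and vanishes in the collar. It follows that $\psi$ annihilates every solution in $\Omega$.

By the Hahn–Banach theorem and interior estimates, each $e^{k\vartheta\cdot x}$ with $|\vartheta|=1$ is therefore a limit of such $\Phi^f$, in $C^1$ near $\overline\Omega_0$. Take $\operatorname{Re}k>0$ and affinely independent unit vectors $\vartheta_0,\dots,\vartheta_d$. For the corresponding exponentials, $\log|X_j|=(\operatorname{Re}k)(\vartheta_j-\vartheta_0)\cdot x$, so both inequalities hold. They survive a small $C^1$ perturbation and a common rescaling of the $f_j$. ∎

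### 3.2. The membrane potential

A *local solution* in an open set $U\Subset\Omega$ is a function $u\in H^1(U\setminus\Sigma)$ with $\mathcal B(u,w)=0$ for all $w$ compactly supported in $U$.

**Lemma 3.2.** *The form $\mathcal B$ is uniformly coercive modulo constants. For $x\in\Sigma$ and small $r$, a local solution in $B(x,2r)$ satisfies*
$$\|u_\pm\|_{C^m(B(x,r)\cap\overline\Omega_\pm)}\le C_r\|u\|_{L^2(B(x,2r))}.$$
*In particular, $\|V_g\|_{C^m(\Sigma)}\le C\|g\|_{L^2}$.*

*Proof.* The hypersurface $\Sigma$ is locally a single $C^m$ graph, with uniform bounds, and has bounded area. The Poincaré inequality for functions of bounded variation gives
$$\|w-\bar w\|_{L^1}\le C\big(\|\nabla w\|_{L^1}+\|[w]\|_{L^1(\Sigma)}\big)\le C\mathcal B(w,w)^{1/2},$$
where $\bar w$ is the mean of $w$. Poincaré's inequality on uniformly Lipschitz pieces of $\Omega_\pm$ upgrades the left side to the $H^1$ norm.

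The jump term is nonnegative, so Caccioppoli's inequality holds for local solutions. On each side of $\Sigma$, the function $u$ solves a conormal problem with datum $[u]/\beta$. The $L^s$ and Schauder estimates for this problem [1] gain one derivative at each step, until $u_\pm\in C^m$. ∎

The local estimate uses only upper bounds on $1/\beta$ and its derivatives. Let $\mathcal G$ be the space of real functions in $C_c^\infty(\Gamma)$ of mean zero.

**Lemma 3.3.** *Let $x\ne x'$ be points of $\Sigma$ and let $\tau$ be a unit tangent vector at $x$. The maps $g\mapsto(V_g(x),V_g(x'))$ and $g\mapsto(V_g(x),\partial_\tau V_g(x))$ send $\mathcal G$ onto $\mathbb R^2$.*

*Proof.* We first construct local solutions whose jumps have any prescribed value and tangential gradient at $x$. Flatten $\Sigma$ near $x$ and dilate by $1/r$. As $r\to0$, the conductivities tend to constant matrices and the coefficient of the jump term tends to zero.

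The limit problem has the solutions with $w_-=0$ and with $w_+$ affine of zero conormal derivative. Their jumps are arbitrary affine functions on the hyperplane. Let $w^r$ solve the rescaled problem in the unit ball, with the boundary values of $w$. The energy estimate gives $w^r\to w$ in $H^1$ on both half-balls. By Lemma 3.2, the convergence holds in $C^1$ near the origin. For small $r$, the first-order jets of the jumps $[w^r]$ therefore span all jets.

Next let $U$ be the union of small balls around $x$ and $x'$, with disjoint closures. Let $\tilde u$ be a local solution near $\overline U$, which may be chosen independently on the two balls. By Lemma 3.2, it suffices to approximate $\tilde u$ in $L^2(U)$ by functions $u_g+\text{const}$ with $g\in\mathcal G$.

Let $\psi\in L^2(U)$ be orthogonal to these functions, and solve $\mathcal B(w,\cdot)=\int_U\psi\,\cdot$. Then $\int_{\partial\Omega}gw=0$ for all $g\in\mathcal G$. After subtracting a constant, $w$ has zero Cauchy data on $\Gamma$.

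We use unique continuation [4]: a solution of a scalar elliptic equation with real Lipschitz coefficients on a connected open set is zero if it vanishes on an open subset. Extension by zero gives the same conclusion when the Cauchy data vanish on a piece of the boundary.

If $w$ vanishes on one side of a piece of $\Sigma\setminus\overline U$, then the flux is zero there, hence so is the jump. Thus $w$ has zero Cauchy data on the other side. Since $\Omega\setminus\overline U$ is connected, $w$ vanishes on all of it. For a cutoff $\chi$ equal to one near $\overline U$, we obtain $\int\psi\tilde u=\mathcal B(w,\chi\tilde u)=\mathcal B(\tilde u,w)=0$. ∎

**Proposition 3.4.** *There are $g_1,\dots,g_N\in\mathcal G$ and $c_0,C_0>0$ such that, for every configuration, $v=(V_{g_1},\dots,V_{g_N})$ satisfies*
$$\|v\|_{C^m(\Sigma)}\le C_0,\qquad|v(x)|\ge c_0,\qquad|v(x)\wedge v(x')|\ge c_0|x-x'|\qquad(x,x'\in\Sigma). \tag{3.1}$$

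*Proof.* The upper bound follows from Lemma 3.2. Let $(g_i)$ be a sequence in $\mathcal G$ that is dense for the $L^2$ norm. Suppose that for each $N$ one of the lower bounds fails, with $c_0=1/N$, for some configuration and some points $x_N,x_N'$.

Along a subsequence, the functions $\varphi$ converge in $C^2$, the coefficients $\sigma_\pm$ and $\beta$ converge in $C^1$, and the points converge to $x,x'$. The limits satisfy the assumptions of Section 2.3.

For each $i$, extend the two sides of the potential to $\Omega$, with uniform bounds in $H^1(\Omega)$ and in $C^m$ near $\overline\Omega_0$. Along a diagonal subsequence, these extensions converge weakly in $H^1$, and in $C^2$ near $\overline\Omega_0$. Passing to the limit in (2.3) identifies the limit as the potential of the limit configuration.

If the first lower bound fails infinitely often, then $V_{g_i}(x)=0$ for all $i$. If the second fails and $x\ne x'$, then the vectors $(V_{g_i}(x),V_{g_i}(x'))$ are all collinear. If it fails and $x=x'$, we divide by $|x_N-x_N'|$ before passing to the limit. Then the vectors $(V_{g_i}(x),\partial_\tau V_{g_i}(x))$ are all collinear, for some unit tangent $\tau$. Each case contradicts Lemma 3.3. ∎

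We rescale the $g_i$ so that $\|\sum a_ig_i\|_{L^2}\le|a|$ for $a\in\mathbb R^N$.

## 4. Inverse problem

### 4.1. Problem formulation

We apply the current $\sum a_ig_i$, illuminate with $f_0$, and test the emitted light against $f_j$. The data are
$$\mathcal M_j(a)=\int_\Sigma F(a\cdot v)\,\rho\Psi_j\,ds,\qquad 0\le j\le d. \tag{4.1}$$
Throughout, $0<\varepsilon\le1\le A$. We are given measurable functions $\widetilde{\mathcal M}_j$ with $|\widetilde{\mathcal M}_j(a)-\mathcal M_j(a)|\le\varepsilon$ for $|a|\le A$.

Let $d_H$ be the Hausdorff distance. We define $\mathcal R(\varepsilon,A)$ as the supremum of $d_H(\Sigma,\Sigma')$ over all pairs of configurations, with responses in $\mathcal F$, whose data (4.1) differ by at most $\varepsilon$ for $|a|\le A$.

We define $\mathcal R_*(\varepsilon,A)$ in the same way, but require all the data (2.5) to agree within $\varepsilon$, for $\|g\|_{L^2}\le A$ and $\|f\|_{L^2},\|f'\|_{L^2}\le1$ on the whole boundary. Then $\mathcal R_*\le\mathcal R$. Whatever sources and detectors are used, no method has worst-case error below $\mathcal R_*/2$.

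### 4.2. Reconstruction of the cell membranes

Let $\mathcal F$ be admissible, and set
$$q=\lfloor m\rfloor,\qquad Q=2q+d+1,\qquad S=Q+p+1.$$

#### 4.2.1. Filters in the current amplitudes

For a Schwartz function $\psi(s,b)$ on $\mathbb R\times\mathbb R^{N-1}$, let
$$K_\psi(r,z)=\iint F(sr+b\cdot z)\,\partial_s^S\psi(s,b)\,ds\,db.$$
For $r\ne0$ and $|\alpha|\le S$ we have
$$\iint F(sr+b\cdot z)\,\partial_s^{S-|\alpha|}\partial_b^\alpha\psi\,ds\,db=(z/r)^\alpha K_\psi(r,z). \tag{4.2}$$
Indeed, for smooth $F$ both sides equal $(-1)^Sr^{S-|\alpha|}z^\alpha\iint F^{(S)}(sr+b\cdot z)\psi$. The general case follows by mollification. Thus the kernel can be multiplied by polynomials without knowing $F$.

For bounded $r$, the cases $|\alpha|=0$ and $|\alpha|=S$ give
$$|K_\psi|\le C\|\psi\|(1+|z|)^p\min(1,|z/r|^{-S}),$$
where $\|\psi\|$ is a Schwartz seminorm. Since $|z|\le C|z/r|$, it follows that
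$$|K_\psi(r,z)|\le C\|\psi\|\,(1+|z/r|)^{-Q-1}\qquad(0<|r|\le2C_0). \tag{4.3}$$

Fix a smooth function $0\le\chi\le1$, supported in the unit ball and equal to one on the ball of radius $1/2$. We use this notation in every dimension.

**Lemma 4.1.** *For each $\delta>0$ there are a finite set $\mathcal P\subset C_c^\infty(\mathbb R^N)$ and $\delta_1>0$ with the following property. For all $F\in\mathcal F$ and $r_0\in[c_0/2,C_0]$, some $\psi\in\mathcal P$ satisfies*
$$|K_\psi(r,rw)-\chi(w)|\le\delta(1+|w|)^{-Q}\qquad(|r-r_0|\le\delta_1,\ w\in\mathbb R^{N-1}). \tag{4.4}$$

*Proof.* Replace $\mathcal F$ by its closure, which is compact. Fix $(F,r_0)$, and write $F(t)=\langle\widehat F,e^{i\tau t}\rangle$ in the sense of distributions. Since $F$ is not a polynomial, $\widehat F$ is not supported at the origin. Hence there is $\Theta\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\langle\widehat F,\Theta(r_0\,\cdot)\rangle=1$.

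Define a Schwartz function $\psi_0$ by
$$\iint e^{i(s\tau+b\cdot\tau')}\,\partial_s^S\psi_0\,ds\,db=\Theta(\tau)\chi(\tau'/\tau).$$
This is possible because the right side is smooth and compactly supported in $\{\tau\ne0\}$. By the Fourier slice theorem,
$$K_{\psi_0}(r_0,r_0w)=\langle\widehat F,\Theta(r_0\,\cdot)\rangle\,\chi(w)=\chi(w).$$
By (4.3), a compactly supported $\psi$ close to $\psi_0$ satisfies (4.4) at $(F,r_0)$, with $\delta/2$ in place of $\delta$.

The inequality with $\delta$ persists for nearby $(F,r)$. For large $w$ this follows from the extra power in (4.3). For bounded $w$, note that $K_\psi(r,rw)$ is the pairing of $F$ with a test function that depends continuously on $(r,w)$. A finite covering of $\mathcal F\times[c_0/2,C_0]$ completes the proof. ∎

#### 4.2.2. Coordinates given by the membrane potentials

Fix a unit vector $e\in\mathbb R^N$ and identify $e^\perp$ with $\mathbb R^{N-1}$. On $\Sigma$, write
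$$v=re+y,\qquad y\perp e,\qquad\xi=y/r\quad\text{where }r\ne0.$$
We have $|v(x)\wedge v(x')|\le C_0^2|\xi(x)-\xi(x')|$. Hence (3.1) gives
$$|x-x'|\le C|\xi(x)-\xi(x')|. \tag{4.5}$$
In particular, the set $\{|\xi|\le t\}$ has area at most $Ct^{d-1}$. A dyadic summation yields
$$\int_{\{r\ne0\}}(1+|\xi|/h)^{-d}\,ds\le Ch^{d-1}\qquad(h>0). \tag{4.6}$$

**Lemma 4.2.** *There is $c_1>0$ with the following property. If $|\xi(x_1)|\le c_1$, then there are a linear map $\pi:\mathbb R^{N-1}\to\mathbb R^{d-1}$ of norm one and a point $x_*\in\Sigma$, with $|\xi(x_*)|\le C|\xi(x_1)|$, such that:*

*(i) $\zeta=\pi\xi$ is a $C^m$ chart, with uniform bounds, from a neighborhood $W$ of $x_*$ onto a ball of fixed radius centered at $\zeta(x_*)=0$.*

*(ii) Let $G$ be one of the functions $X_j$ or $\xi^\alpha$, $|\alpha|\le q$. There is a polynomial $T_G$ of degree at most $q$, with bounded coefficients, such that*
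$$T_G(0)=G(x_*),\qquad|G-T_G(\zeta)|\le C|\xi|^m\quad\text{on }\{r\ne0\}.$$

*Proof.* We have $|r(x_1)|\ge c_0/2$, so $\xi$ is uniformly $C^m$ on a neighborhood of $x_1$ of fixed size. By (4.5), its differential is uniformly injective. Let $\pi$ be the orthogonal projection onto the range of $d\xi(x_1)$.

By the inverse function theorem, $\zeta$ is a chart onto a ball of fixed radius about $\zeta(x_1)$. For small $c_1$, this ball contains a fixed ball about $0$. The point $x_*$ with $\zeta(x_*)=0$ satisfies $|x_*-x_1|\le C|\xi(x_1)|$. This proves (i).

In $W$, statement (ii) is Taylor's formula, since $|\zeta|\le|\xi|$. Outside $W$, (4.5) gives $|\xi|\ge c$ when $c_1$ is small, and both $G$ and $T_G(\zeta)$ are $O(1+|\xi|^q)$. ∎

#### 4.2.3. Reconstruction of $\Sigma$

Let $0<h\le1$. Take $\mathcal P$ from Lemma 4.1, with a constant $\delta$ fixed below. For $\psi\in\mathcal P$ and $|\alpha|\le2q$, define the filtered data
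$$Y_{j,\alpha}(e,\psi)=h^{1-d}\iint\mathcal M_j(se+b/h)\,\partial_s^{S-|\alpha|}\partial_b^\alpha\psi(s,b)\,ds\,db. \tag{4.7}$$
They involve only amplitudes $|a|\le C_1/h$. Set $X_0=1$. By (4.2),
$$Y_{j,\alpha}=\int(\xi/h)^\alpha X_j\,d\lambda,\qquad d\lambda=h^{1-d}K_\psi(r,y/h)\,\rho\Psi_0\,ds.$$
Points with $r=0$ do not contribute, because at least one derivative in $s$ falls on $\psi$. Since $Q-q-m>d$, (4.3) and (4.6) give
$$\int(1+|\xi|/h)^{q+m}\,d|\lambda|\le C. \tag{4.8}$$

Suppose that we know numbers $\widetilde Y_{j,\alpha}$ with $|\widetilde Y_{j,\alpha}-Y_{j,\alpha}|\le\eta$, and put $E=h^m+\eta$. Let $C_*$ be a large constant, also fixed below.

**Algorithm.** Let $e$ run through an $h^m$-net of the unit sphere, and let $\psi$ run through $\mathcal P$. For each pair $(e,\psi)$, look for a complex polynomial $P(w)=\sum_{|\gamma|\le q}P_\gamma w^\gamma$ on $\mathbb R^{N-1}$ such that
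$$|P_\gamma|\le C_*,\qquad\Big|h^{|\alpha|}\sum_\gamma P_\gamma\widetilde Y_{0,\alpha+\gamma}-\delta_{\alpha0}\Big|\le C_*E\quad(|\alpha|\le q). \tag{4.9}$$
If there is one, call $(e,\psi)$ a *detection* and choose such a $P$. Set $Z_j=\sum_\gamma P_\gamma\widetilde Y_{j,\gamma}$ for $1\le j\le d$. Record a point $\hat x\in\overline\Omega_0$ that minimizes $|X(\hat x)-Z|$. The output $\widehat\Sigma$ is the set of recorded points.

The algorithm solves $O(h^{-m(N-1)})$ convex feasibility problems of fixed size. It does not use $\sigma$, $\beta$, $\rho$ or $F$.

**Proposition 4.3.** *The constants $\delta$ and $C_*$ can be chosen so that the following hold whenever $E\le c$.*

*(i) For each detection there is $x_*\in\Sigma$ with $|\hat x-x_*|+|\xi(x_*)|\le CE$.*

*(ii) For each $x_0\in\Sigma$ there is a detection with $|\hat x-x_0|\le CE$.*

*Proof.* (i) We prove this for arbitrary $\delta$ and $C_*$, with constants depending on them. Let $d\Lambda=P(\xi/h)\,d\lambda$. By (4.8) and (4.9), for $|\alpha|\le q$,
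$$\int\xi^\alpha\,d\Lambda=\delta_{\alpha0}+O(E),\qquad\int X\,d\Lambda=Z+O(E),\qquad\int|\xi|^m\,d|\Lambda|\le Ch^m.$$
The first relation shows that $|\Lambda|$ has mass at least $1/2$. The last then yields a point $x_1$ with $|\xi(x_1)|\le Ch$.

Apply Lemma 4.2 at $x_1$. Since $T_G(\pi\xi)$ is a polynomial in $\xi$ of degree at most $q$,
$$\int G\,d\Lambda=T_G(0)+O(E)=G(x_*)+O(E).$$
Taking $G=\xi_i$ gives $\xi(x_*)=O(E)$. Taking $G=X_j$ gives $Z=X(x_*)+O(E)$. Hence $|X(\hat x)-X(x_*)|\le CE$, and Lemma 3.1 proves (i).

(ii) Choose $e$ in the net within $h^m$ of $v(x_0)/|v(x_0)|$. Then $r_0=r(x_0)\in[c_0/2,C_0]$ and $|\xi(x_0)|\le2h^m$. Apply Lemma 4.2 at $x_0$, so that $|\xi(x_*)|\le Ch^m$. Choose $\psi$ as in Lemma 4.1.

For $\alpha,\gamma\in\mathbb N^{d-1}$ of length at most $q$, consider the matrices
$$\mathsf G_{\alpha\gamma}=\int(\zeta/h)^{\alpha+\gamma}\,d\lambda,\qquad\mathsf G^0_{\alpha\gamma}=h^{1-d}\int(\zeta/h)^{\alpha+\gamma}\chi(\xi/h)\,\rho\,ds.$$
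On the part of $W$ where $|\zeta|\le ch$, we have $|\xi|\le h/2$ and $\chi(\xi/h)=1$. Thus $\mathsf G^0$ dominates a fixed multiple of the Gram matrix of the monomials on a fixed ball. So $\mathsf G^0\ge cI$, with $c$ independent of $\delta$.

We compare the two matrices using three facts.

- Where $|r-r_0|\le\delta_1$, replacing $K_\psi(r,y/h)$ by $\chi(\xi/h)$ costs $O(\delta)$, by (4.4) and (4.6).
- Elsewhere $|x-x_0|\ge c\delta_1$, so $|\xi|\ge c\delta_1$ for small $h$. By (4.3), this part contributes $O_\delta(h)$.
- On the support of $\chi(\xi/h)$ we have $\Psi_0=\Psi_0(x_0)+O(h)$, by (4.5).

Therefore
$$\mathsf G=\Psi_0(x_0)\,\mathsf G^0+O(\delta)+O_\delta(h).$$
Fix $\delta$ small and then take $h$ small. The matrix $\mathsf G$ has a bounded inverse. Hence there is a polynomial $P_1$ of degree at most $q$, with bounded coefficients, such that
$$\int(\zeta/h)^\alpha P_1(\zeta/h)\,d\lambda=\delta_{\alpha0}\qquad(|\alpha|\le q).$$

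Put $P(w)=P_1(\pi w)$. Lemma 4.2(ii) and (4.8) give
$$\int\xi^\alpha P(\xi/h)\,d\lambda=\xi(x_*)^\alpha+O(h^m)=\delta_{\alpha0}+O(h^m).$$
Thus (4.9) holds for a fixed large $C_*$, and $(e,\psi)$ is a detection. Whichever polynomial the algorithm chooses, (i) places $\hat x$ within $CE$ of a point of $\Sigma$ where $|\xi|\le CE$. By (4.5), that point is within $CE$ of $x_0$. ∎

**Theorem 4.4.** *Let $\mathcal F$ be admissible. For every configuration, every $F\in\mathcal F$ and all data with noise level $\varepsilon$ on $|a|\le A$, the algorithm yields a finite set $\widehat\Sigma$ with*
$$d_H(\widehat\Sigma,\Sigma)\le C\big(\varepsilon^{\frac m{m+d-1}}+A^{-m}\big).$$
*The same bound holds for $\mathcal R(\varepsilon,A)$.*

*Proof.* Take $h=\max(\varepsilon^{1/(m+d-1)},C_1/A)$. If $h$ exceeds a small fixed constant, return any point of $\Omega_0$. Otherwise insert $\widetilde{\mathcal M}$ in (4.7). This gives $\eta=C\varepsilon h^{1-d}\le Ch^m$, and Proposition 4.3 applies.

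If two configurations have data within $\varepsilon$ of each other, the data of the second are noisy data for both. The same set $\widehat\Sigma$ then approximates both membranes. ∎

By Proposition 4.3(i), the direction $e$ of a detection is within $CE$ of $\pm v(x_*)/|v(x_*)|$. The algorithm therefore also images the membrane potentials, up to a common factor at each point, with the same accuracy.

### 4.3. Resolving power

Choose the origin and $R>0$ so that $B(0,3R)\Subset\Omega_0$. Let $\Sigma_0$ be the sphere of radius $R$. Define it by a smooth radial function $\varphi_0$ that equals $|x|-R$ near $\Sigma_0$ and is constant for $|x|\ge2R$.

Call a configuration *homogeneous* if $\sigma=I$, $\rho=1$ and $\beta$ is a fixed constant $\beta_0$. We assume that $L$ is so large that the homogeneous configuration on $\Sigma_0$ satisfies Section 2.3 with $L/2$ in place of $L$. In Theorem 4.6, Corollary 4.7 and Theorem 4.8, the response is known, so that $\mathcal F=\{F\}$.

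#### 4.3.1. Lower bounds

Let $\mathsf R_\theta=e^{\theta\mathsf J}$ be the rotation of angle $\theta$ in the $(x_1,x_2)$-plane, and let $\vartheta$ be the polar angle in that plane.

**Lemma 4.5.** *Consider a homogeneous configuration with $\Sigma\subset B(0,3R/2)$. Let $V_g^\theta$ be the membrane potential of $\mathsf R_\theta\Sigma$, pulled back to $\Sigma$. Then $V_g^\theta$ and $\Phi^f\circ\mathsf R_\theta$ extend holomorphically to a fixed disk $|\theta|\le\theta_0$, with values in $C(\Sigma)$ and in $C^2(\overline{B(0,3R/2)})$. Their norms are bounded by $C\|g\|_{L^2}$ and $C\|f\|_{L^2}$. Moreover,*
$$|\operatorname{Im}V_g^\theta|\le C\|g\|_{L^2}\,|\operatorname{Im}\theta|.$$

*Proof.* Let $\chi_1$ be radial, equal to one on $B(0,2R)$ and supported in $B(0,3R)$. The map $x\mapsto\mathsf R_{\theta\chi_1(x)}x$ has differential $\mathsf R_{\theta\chi_1}(I+\theta\mathsf N)$, where $\mathsf N=\mathsf Jx\otimes\nabla\chi_1$. Since $\mathsf Jx\cdot\nabla\chi_1=0$, we have $\mathsf N^2=0$, and the Jacobian is one.

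Pulling back by this map brings $\mathsf R_\theta\Sigma$ to $\Sigma$ and leaves the boundary data unchanged. In (2.1) and (2.3), it replaces the identity matrix by $(I-\theta\mathsf N)(I-\theta\mathsf N)^\top$. This matrix is a polynomial in $\theta$, and the forms remain coercive for small complex $\theta$. The solutions are therefore holomorphic in $\theta$, with values in $H^1$.

In $B(0,2R)$ the equations do not depend on $\theta$, so local estimates give the stated bounds. Finally, $V_g^\theta$ is real for real $\theta$. The last inequality follows from Cauchy's estimate, after decreasing $\theta_0$. ∎

**Theorem 4.6.** *(i) If $F$ is bounded, then $\mathcal R_*(\varepsilon,A)\ge c\,\varepsilon^{m/(m+d-1)}$ for all $A$.*

*(ii) If $F$ is a polynomial, then $\mathcal R_*(\varepsilon,A)\ge c\,(\log(2A/\varepsilon))^{-m}$. This holds even among homogeneous configurations with a single, nearly spherical cell.*

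*Proof.* (i) Let $T=\mathrm{id}+w$, where $w$ is supported near $\Sigma_0$ and small in $C^m$. Let $j_T=\det DT\,|DT^{-\top}x|/|x|$, which is the surface Jacobian of $T$ on $\Sigma_0$. Set
$$\varphi\circ T=\varphi_0,\qquad\sigma_\pm\circ T=\frac{DT\,DT^\top}{\det DT},\qquad\beta\circ T=\beta_0j_T,\qquad\rho\circ T=1/j_T.$$
This is a configuration. A change of variables in (2.3) shows that its membrane potential is $V_g\circ T^{-1}$, where $V_g$ is that of $\Sigma_0$. With $\Psi=\Phi^f\Phi^{f'}$, the two sets of data differ by
$$\int_{\Sigma_0}F(V_g)\,(\Psi\circ T-\Psi)\,ds. \tag{4.10}$$

Take $x_0\in\Sigma_0$ and $w=ch^m\chi((x-x_0)/h)\,x_0$. Then (4.10) is at most $Ch^{m+d-1}$ in modulus, while $d_H(T\Sigma_0,\Sigma_0)\ge ch^m$. Choose $h=c\,\varepsilon^{1/(m+d-1)}$.

(ii) Let $\chi_2$ be a cutoff that is invariant under all $\mathsf R_\theta$. We take it supported near the circle $\{\mathsf R_\theta(R,0,\dots,0)\}$ and equal to one on that circle. Let $\Sigma_n$ be the zero set of $\varphi_0+cn^{-m}\chi_2\cos n\vartheta$.

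Both $\Sigma_n$ and $\mathsf R_{\pi/n}\Sigma_n$ define homogeneous configurations. The rotation changes the sign of the cosine, so their distance is at least $cn^{-m}$.

Let $M(\theta)$ be the datum (2.5) for $\mathsf R_\theta\Sigma_n$. This function has period $2\pi/n$. Suppose that it is holomorphic, and bounded by $M_0$, for $|\operatorname{Re}\theta|\le\theta_0/2$ and $|\operatorname{Im}\theta|\le y_0$. For large $n$, it then extends periodically to the strip $|\operatorname{Im}\theta|\le y_0$. Its Fourier coefficient of frequency $jn$ is at most $M_0e^{-|j|ny_0}$. Hence
$$|M(\pi/n)-M(0)|\le CM_0e^{-ny_0}\qquad(ny_0\ge1). \tag{4.11}$$

For a polynomial of degree $p$, Lemma 4.5 allows $y_0=\theta_0/2$ and $M_0=CA^p$. Choose $n=\lceil C\log(2A/\varepsilon)\rceil$. ∎

Together, Theorems 4.4 and 4.6 give the following characterization.

**Corollary 4.7.** *Let $F$ be continuous and of polynomial growth. There exist $\gamma_1,\gamma_2>0$ with $\mathcal R(\varepsilon,\varepsilon^{-\gamma_1})=O(\varepsilon^{\gamma_2})$ if and only if $F$ is not a polynomial.*

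#### 4.3.2. The Boltzmann response

**Theorem 4.8.** *Let $F=1+\tanh$ and $\kappa=\varepsilon A^{m+d-1}$. For all $0<\varepsilon\le1\le A$, both $\mathcal R(\varepsilon,A)$ and $\mathcal R_*(\varepsilon,A)$ lie between two constant multiples of*
$$\varepsilon^{\frac m{m+d-1}}+\big(A\log(2+1/\kappa)\big)^{-m}.$$

*Proof. Upper bound.* If $\kappa\ge(4e)^{-2}$, the logarithm is bounded above and Theorem 4.4 suffices. Otherwise, let $n\ge1$ be the largest integer with $(4e)^n\le\kappa^{-1/2}$.

The odd part in $a$ of (4.1) gives the data for the response $\tanh$. By Lemma A.1, a linear combination of these gives the data for the response $H_n$, at amplitudes up to $(n+1)A$. The error in the new data is at most
$$2(4e)^n\varepsilon\le2\kappa^{1/2}A^{-(m+d-1)}.$$
The family $\{H_n\}$ is admissible. Theorem 4.4, applied to this family, gives
$$\mathcal R(\varepsilon,A)\le CA^{-m}\big(\kappa^{\frac m{2(m+d-1)}}+(n+1)^{-m}\big)\le C\big(A\log(2+1/\kappa)\big)^{-m}.$$

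*Lower bound.* Theorem 4.6(i) gives the first term, which dominates the second when $\kappa\ge1$. Assume that $\kappa\le1$. We distinguish two cases.

*Case $\varepsilon\le A^{-(2m+d-1)}$.* The function $\tanh$ is bounded on the strip $|\operatorname{Im}t|\le1$. By Lemma 4.5, (4.11) holds with $y_0=c/A$ and $M_0=C$. Taking $n=\lceil CA\log(2/\varepsilon)\rceil$ gives $\mathcal R_*\ge c(A\log(2/\varepsilon))^{-m}$. In this case $1/\kappa\ge\varepsilon^{-m/(2m+d-1)}$, so $\log(2/\varepsilon)\le C\log(2+1/\kappa)$.

*Case $\varepsilon\ge A^{-(2m+d-1)}$.* Let $\psi_n(z)=\chi(z)e^{-nz^2}\cos nz$. Then $\psi_n(0)=1$ and $\|\psi_n\|_{C^m}\le Cn^m$. For $G$ holomorphic on $|z|\le2$, we have
$$\Big|\int\psi_nG\,dz\Big|\le Ce^{-n/8}\sup|G|. \tag{4.12}$$
To see this, split the cosine into $e^{\pm inz}$, and deform $[-\frac12,\frac12]$ into three sides of a rectangle of height $\pm\frac14$. On these sides, and for real $|z|\ge\frac12$, we have $|e^{-nz^2\pm inz}|\le e^{-3n/16}$.

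Put $\varsigma=c/A$ and $x''=(x_3,\dots,x_d)$. Let $\chi_3$ be a radial cutoff supported near $\Sigma_0$ and equal to one on it. In (4.10), take
$$w=c_2(\varsigma/n)^m\,\psi_n(\vartheta/\varsigma)\,\chi(x''/\varsigma)\,\chi_3(x)\,x.$$
Then $\|w\|_{C^m}\le Cc_2$, and $d_H(T\Sigma_0,\Sigma_0)\ge c_2R(\varsigma/n)^m$.

Write $\Psi\circ T-\Psi=w\cdot\nabla\Psi+O(|w|^2)$. Apply Lemma 4.5 to $\Sigma_0$, for which $V_g^\theta=V_g\circ\mathsf R_\theta$. For fixed $x''$, it shows that $F(V_g)\,x\cdot\nabla\Psi$ is holomorphic and bounded in $|\vartheta|\le2\varsigma$. The surface measure is invariant under rotation. By (4.12), the difference (4.10) is therefore at most
$$Cc_2\big(A^{-(m+d-1)}e^{-n/8}+A^{-(2m+d-1)}\big).$$
This is at most $\varepsilon$ when $n=\lceil8\log(2+1/\kappa)\rceil$ and $c_2$ is small. The required bound follows. ∎

For fixed $A$ and small $\varepsilon$, the error is thus of order $(A\log(1/\varepsilon))^{-m}$. The optimal Hölder rate is reached exactly when $A\gtrsim\varepsilon^{-1/(m+d-1)}$.

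#### 4.3.3. Gaussian measurement noise

**Corollary 4.9.** *Let $\mathcal F$ be admissible and uniformly bounded, and let $h=(\log n/n)^{1/(2m+2d-1)}$. Draw $a^1,\dots,a^n$ independently and uniformly in the ball $|a|\le C_1/h$. Observe each $\mathcal M_j(a^i)$ with independent standard complex Gaussian noise. Then, for large $n$ and with probability at least $1-1/n$, the algorithm gives*
$$d_H(\widehat\Sigma,\Sigma)\le C(\log n/n)^{\frac m{2m+2d-1}}.$$
*For a polynomial response and amplitudes bounded by a power of $n$, every estimator has worst-case expected error at least $c(\log n)^{-m}$.*

*Proof.* Each $h^{d-1}Y_{j,\alpha}$ is the expectation of $\mathcal M_j(a)$ times a weight. By (4.7), this weight is bounded by $C/h$ and is nonzero with probability at most $Ch$. Replace the expectation by the empirical mean of the observations.

The number of filters is polynomial in $n$. Bernstein's inequality and a union bound therefore give errors at most $C(\log n/(nh))^{1/2}=Ch^{m+d-1}$, with the stated probability. Apply Proposition 4.3 with $\eta=Ch^m$.

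For the last assertion, take the two configurations of Theorem 4.6(ii) with $\varepsilon=1/n$. The laws of the observations have Kullback–Leibler divergence $O(1/n)$. Le Cam's two-point bound [24] concludes the proof. ∎

## 5. Conclusion

The response of the dye decides whether diffuse fluorescence can resolve cell membranes at a polynomial cost. A linear dye cannot. Any bounded non-constant response can, for cluttered cells in an unknown anisotropic conductor, and the optimal exponent is $m/(m+d-1)$.

The results have limits. The optical parameters are assumed known. The number $N$ and the constants come from compactness and are not explicit. Real membranes tolerate only a bounded amplitude $A$, and Theorem 4.8 states what can be achieved under any such bound.

The algorithm can track moving cells frame by frame as long as the assumptions of Section 2.3 hold. These fail at the instant when a cell divides or two cells touch. Uniform estimates through such events remain open.

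## A. Explicit calculation for the Boltzmann response

**Lemma A.1.** *For each $n\ge1$ there are real numbers $c_{n,j}$, with $\sum_j|c_{n,j}|\le2(4e)^n$, such that the functions $H_n$ defined by*
$$H_n((n+1)t)=\sum_{j=0}^nc_{n,j}\tanh\frac t{1+j/n}$$
*form an admissible family.*

*Proof.* Let $\tau_l=\pi(l+\frac12)$ for $l\ge0$. Then $\sum2\tau_l^{-2}=1$ and $\sum2\tau_l^{-4}=\frac13$. The partial fraction expansion of $\tanh$ gives
$$G(b):=\frac1b\tanh\frac tb=\sum_l\frac2{\tau_l}\operatorname{Im}\frac1{b-it/\tau_l}.$$
Hence $(-1)^nG^{(n)}(b)=n!\,b^{-n-1}W_n((n+1)t/b)$, where
$$W_n(s)=\sum_l\frac2{\tau_l}\operatorname{Im}\Big(1-\frac{is}{(n+1)\tau_l}\Big)^{-n-1}.$$
Termwise differentiation yields
$$|W_n(s)|\le|s|,\qquad|W_n^{(j)}|\le j!\sum_l2\tau_l^{-j-1}\quad(j\ge1),\qquad W_n'''(0)\le-\tfrac13.$$

Now let $b$ be one plus the mean of $n$ independent variables, each uniform on $[0,1]$. The integral formula for finite differences reads
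$$\sum_{j=0}^n(-1)^j\binom njG(1+j/n)=\frac{n!}{n^n}\,\mathbb E\big[b^{-n-1}W_n((n+1)t/b)\big].$$
Divide by $n!\,n^{-n}\,\mathbb E[b^{-n-1}]$, which is at least $e^{-n}2^{-n-1}$. This defines coefficients with the required bound. It also shows that $H_n(s)$ is an average of $W_n(s/b)$ against a probability measure on $1\le b\le2$.

Consequently $|H_n(s)|\le|s|$, the first four derivatives of $H_n$ are uniformly bounded, and $H_n'''(0)\le-1/24$. Every limit $H$ of the family therefore satisfies $|H(s)|\le|s|$ and $H'''(0)\ne0$. No polynomial has both properties. ∎
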